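\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Op}{O_{\mathbb P}}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\title{\bf Optimal Gaussian approximation for locally stationary long-memory processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how closely the first $n$ partial sums of a long-memory process can be coupled with a Gaussian process. The filter and the memory parameter may vary with time, and the shocks may be nonlinear and locally stationary. If the memory parameter is at most $d\in(0,1/2)$ and the shocks have $p>2$ moments, the error in probability is of order $n^{d/2}+n^{(1+2d)/p}$, up to a logarithmic factor in the second term. Both exponents are optimal. They replace the exponent $d+1/p$ that follows from the Koml\'os--Major--Tusn\'ady approximation. The first term is caused by skewness and has no counterpart under short memory. For i.i.d.\ shocks we remove the logarithmic gap: the second term becomes $o(n^{(1+2d)/p}(\log n)^{-d})$, and neither term can be reduced. The proof combines a multiscale transport at short scales with a change of measure at scales longer than $\sqrt n$.
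\end{abstract}

\section{Introduction}
Consider the process
\begin{equation}\label{model}
e_i=\sum_{l=0}^\infty\psi_l(t_i)u_{i-l},\qquad t_i=i/n,\quad i=1,\dots,n,
\end{equation}
where the shocks $(u_i)$ are short-range dependent and locally stationary, and the coefficients $\psi_l(t)$ decay at least as fast as $l^{d-1}$, with $0<d<1/2$. The leading case is $(1-\mathcal B)^de_i=u_i$, where $\mathcal B$ is the lag operator. This is the error process of the time-varying linear model of Bai and Wu (2021). Their analysis of long-memory tests, like much of the inference for trends under long memory, rests on a coupling of $S_k=e_1+\dots+e_k$ with a Gaussian process $G_k$. The error
\[
\Delta_n=\max_{1\le k\le n}|S_k-G_k|
\]
decides which statistics and bandwidths can be treated. We ask how small it can be.

Under short memory the answer is classical. Koml\'os, Major and Tusn\'ady (1975, 1976; KMT) obtained the optimal rate $n^{1/p}$ for i.i.d.\ variables with $p$ moments. Berkes, Liu and Wu (2014) and Bonnerjee, Karmakar and Wu (2024) reached it for dependent and for non-stationary sequences.

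Under long memory, $S_n$ is of order $n^{d+1/2}$, and in the stationary case the limit is fractional Brownian motion (Davydov, 1970; Wu and Shao, 2006). Rates for independent shocks were studied by Szabados (2001), Wang, Lin and Gulati (2003), Konstantopoulos and Sakhanenko (2004), and Arkashov and Borisov (2004). The usual method couples the partial sums of the shocks and passes the error through the filter. This multiplies the KMT rate by $n^d$ and gives $n^{d+1/p}$. Wu and Zhou (2018) treated locally stationary filters. Bai and Wu (2021, Proposition A.2) allowed dependent shocks with four moments, and obtained an exponent larger than $(1+4d)/3$.

The present paper shows that the correct exponent is
\begin{equation}\label{exponent}
\max\Big\{\frac d2,\ \frac{1+2d}{p}\Big\}.
\end{equation}
It is smaller than $d+1/p$ for every $d\in(0,1/2)$ and $p>2$. For instance, let $d=0.4$ and $p=4$, so that $S_n$ is of order $n^{0.9}$. The bound of Bai and Wu exceeds $n^{0.86}$, the KMT argument gives $n^{0.65}$ for independent shocks, and \eqref{exponent} gives $n^{0.45}$. There are three contributions.

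Firstly, we attain \eqref{exponent} for nonlinear locally stationary shocks and time-varying filters. This includes a time-varying memory parameter. The Gaussian process is the one used by Bai and Wu, which depends on the shocks only through their local long-run variance.

Secondly, we prove matching lower bounds. If the shocks are skewed, no centred Gaussian process comes closer than order $n^{d/2}$. Hence moments beyond the order $4+2/d$ bring no further gain.

Thirdly, we obtain the exact rates for i.i.d.\ shocks, logarithms included. They also hold for the approximation by fractional Brownian motion.

Several tools are borrowed. The dyadic organization is that of KMT, with the piecewise affine multiresolution of Alpert (1993). We replace quantile transforms by the drift of F\"ollmer (1985); see Lehec (2013), and Eldan, Mikulincer and Zhai (2020) and Fang and Koike (2022) for its use in central limit theorems. Writing a score as the conditional expectation of a Stein remainder follows Nourdin, Peccati and Swan (2014) and Bonis (2020), and the expansion under local dependence follows Barbour, Karo\'nski and Ruci\'nski (1989). Chatterjee (2012) applied Stein's method to KMT couplings. Conditioning on separating innovations comes from Berkes, Liu and Wu (2014), and the calculation for sparse mixtures from Ingster (1997). The main new step is to split the drift at each scale into a part that moves the path and a part that is paid for in relative entropy.

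Section 2 fixes notation and Section 3 gives the assumptions. Section 4 states the results and Section 5 concludes. The proofs are in the appendices.

\section{Notation}
We write $|\cdot|$ for the Euclidean norm or the length of an interval, $\|\cdot\|_q$ for the $L^q$ norm, and $\mathbf 1_j$ for the $j$th unit vector. Intervals consist of integers. The relation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on the constants in the assumptions, and $a\asymp b$ means $a\lesssim b\lesssim a$. The symbol $\LL$ stands for $C(\log n)^C$, where $C$ may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. Relative entropy is denoted by $\KL$. The probability space may depend on $n$ and is enlarged when needed.

\section{Model assumptions}
Put $\psi_l=0$ for $l<0$ and $\nabla\psi_l=\psi_l-\psi_{l-1}$.

\begin{assumption}\label{A1}
For some $d\in(0,1/2)$ and all integers $r,s\ge0$ with $r+s\le2$,
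\[
\sup_{t\in[0,1]}|\partial_t^s\nabla^r\psi_l(t)|\le C(1+l)^{d-1-r}\log^s(2+l),\qquad l\ge0 .
\]
\end{assumption}

Let $u_i=H(t_i,\F_i)$ for $i\le n$, where $\F_i=(\dots,\varepsilon_{i-1},\varepsilon_i)$ and the $\varepsilon_i$ are i.i.d. Let $\F_k^*$ be $\F_k$ with $\varepsilon_0$ replaced by an independent copy, as in Wu (2005).

\begin{assumption}\label{A2}
For some $p>2$ and $\chi\in(0,1)$, uniformly in $s,t\le1$:
\begin{enumerate}
\item[(a1)] $\E H(t,\F_0)=0$, $\|H(t,\F_0)\|_p\le C$ and $\|H(t,\F_0)-H(s,\F_0)\|_2\le C|t-s|$;
\item[(a2)] $\|H(t,\F_k)-H(t,\F_k^*)\|_p\le C\chi^k$;
\item[(a3)] $\sigma_H^2(t):=\sum_{k\in\mathbb Z}\E\{H(t,\F_0)H(t,\F_k)\}\ge1/C$.
\end{enumerate}
\end{assumption}

For $p=4$ this is Assumption 3.1 of Bai and Wu (2021) without their smoothness condition on $\sigma_H^2$. It therefore covers the time-varying ARMA and GARCH shocks of their examples. When $p>4$, define the local long-run third cumulant
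\[
\kappa(t)=\sum_{j,k\in\mathbb Z}\E\{H(t,\F_0)H(t,\F_j)H(t,\F_k)\}.
\]
By (a2), the terms decay geometrically in the largest gap between $0$, $j$ and $k$.

\begin{example}
Let $\psi_l(t)$ be the coefficients of $(1-z)^{-d(t)}$, where $d(\cdot)\in C^2[0,1]$ and $0\le d(t)\le d$. Then $\nabla^r\psi_l(t)$ are the coefficients of $(1-z)^{r-d(t)}$, and Stirling's formula gives Assumption \ref{A1}. When $d(t)\equiv d$ we speak of the \emph{fractional filter}.
\end{example}

\section{Main results}
\subsection{Gaussian approximation}
For independent $\eta_i\sim N(0,\sigma_H^2(t_i))$, $i\le n$, define
\[
G_k=\sum_{i=1}^k\sum_{l=0}^\infty\psi_l(t_i)\eta_{i-l}.
\]

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold. Put $K=\sup_{t\le1}|\kappa(t)|$ if $p>4$, and $K=0$ otherwise. Then the $\eta_i$ can be constructed so that, for some constant $C$,
\[
\Delta_n=\Op\big(K^{1+d}n^{d/2}+n^{(1+2d)/p}(\log n)^C\big).
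\]
\end{theorem}

The first term carries no logarithm, and it is absent when $\kappa\equiv0$. For i.i.d.\ shocks the second term can be made exact as well.

\begin{theorem}\label{T2}
Let Assumption \ref{A1} hold, and let the $u_i$ be i.i.d.\ with mean $0$, variance $1$ and $\E|u_0|^p<\infty$, $p>2$. Put $K=|\E u_0^3|$ if $p>3$, and $K=0$ otherwise. Then the $\eta_i$ can be constructed so that
\[
\Delta_n=\Op\big(K^{1+d}n^{d/2}\big)+\op\big(n^{(1+2d)/p}(\log n)^{-d}\big).
\]
\end{theorem}

\subsection{Lower bounds}
\begin{theorem}\label{T3}
Take the fractional filter and i.i.d.\ shocks with mean $0$ and variance $1$. For each $n$, let $(\tilde G_k)_{k\le n}$ be any centred Gaussian vector, coupled with the shocks in any way. Put $\tilde G_0=0$ and $\tilde\Delta_n=\max_{k\le n}|S_k-\tilde G_k|$.

(i) If $\E|u_0|^3<\infty$ and $\E u_0^3\ne0$, there is $c>0$ such that, for all large $n$,
\[
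\pp(\tilde\Delta_n\ge cn^{d/2})\ge1/3\qquad\text{and}\qquad\E\tilde\Delta_n\ge cn^d .
\]

(ii) Let $p>2$ and $0<\epsilon_n\to0$. There is a symmetric shock distribution with $\E|u_0|^p<\infty$ such that, whenever $\Var(\tilde G_k-\tilde G_j)\le C|k-j|^{2d+1}$,
\[
\frac{\tilde\Delta_n}{\epsilon_nn^{(1+2d)/p}(\log n)^{-d}}\to\infty
\]
in probability along a subsequence.
\end{theorem}

Thus neither exponent in Theorem \ref{T1} and neither term in Theorem \ref{T2} can be improved. Part (i) also shows that for skewed shocks with many moments the error in probability is of smaller order than every achievable error in $L^1$. Moment bounds on a coupling cannot give Theorem \ref{T1} in that case.

\begin{remark}
The two exponents arise as follows. A sum of $\ell$ shocks has skewness of order $\ell^{-1/2}$. Correcting it moves $S_k$ by $\ell^{d+1/2}\ell^{-1/2}=\ell^d$. Leaving it uncorrected in all $n/\ell$ blocks costs $n/\ell^2$ in relative entropy. So only the scales $\ell\lesssim\sqrt n$ need correction, which gives $n^{d/2}$. Next, a shock of size $J$ adds about $J\ell^d$ to the sum $\ell$ steps later. A Gaussian path can imitate this only when $\ell\gtrsim J^2/\log n$, and $J=n^{1/p}$ gives the second term.
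\end{remark}

\subsection{Consequences}
Let $B_d(t)=\Gamma(1+d)^{-1}\int\{(t-s)_+^d-(-s)_+^d\}\,dW(s)$, where $W$ is a two-sided Brownian motion. This is fractional Brownian motion with Hurst index $d+1/2$.

\begin{corollary}\label{C1}
For the fractional filter and stationary shocks, Theorems \ref{T1} and \ref{T2} hold with $G_k$ replaced by $\sigma_HB_d(k)$. In particular, for i.i.d.\ shocks with $\E u_0^3\neq0$ and $\E|u_0|^{4+2/d}<\infty$, the best rate of approximation in probability is exactly $n^{d/2}$.
\end{corollary}

\begin{remark}
Summation by parts shows that, simultaneously for all weights $g_i$ and all $k\le n$,
\[
\Big|\sum_{i\le k}g_i\{e_i-(G_i-G_{i-1})\}\Big|\le\Delta_n\Big(\max_i|g_i|+\sum_i|g_{i+1}-g_i|\Big).
\]
Taking for $g_i$ the mean of the covariates improves Proposition A.2 of Bai and Wu (2021) to $n^{(1+2d)/4}(\log n)^C$.

Now take kernel weights of bounded variation with bandwidth $b$, and the fractional filter. The weighted sum is of order $(nb)^{d+1/2}$. The coupling error is smaller by a power of $n$ once $nb\ge n^\gamma$ with $\gamma>\max\{2/p,\,d/(1+2d)\}$. The condition $\gamma>2/p$ is the same as under short memory. The earlier rate requires $\gamma>(2+8d)/(3+6d)$, which for $d\ge1/4$ excludes the mean-square optimal order $nb\asymp n^{4/(5-2d)}$.
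\end{remark}

\section{Conclusion and future work}
The optimal exponent of Gaussian approximation under long memory is \eqref{exponent}. It is the same for i.i.d.\ and for nonlinear locally stationary shocks. Several questions remain. For dependent shocks, a logarithmic gap is left in the moment term. Our couplings depend on $n$, so we make no almost sure statement. We also do not treat polynomially decaying dependence of the shocks, or the fluctuation $\sum_i(\mathbf x_i-\E\mathbf x_i)e_i$ produced by random covariates.

\appendix
\section{Proof of Theorem \ref{T1}}
We first state a lemma on the weights and a proposition for bounded $m$-dependent arrays. We then deduce the theorem and prove the two statements. Successive couplings are joined by the gluing lemma. Bernstein's inequality is applied to $m$-dependent sums by splitting the indices into residue classes.

We have $S_k=\sum_ia_i^ku_i$, where $a_i^k=\sum_{j=1}^k\psi_{j-i}(t_j)$. Assume that $n$ is large and is a power of two. In general, use the next power of two in the partition below and put $H(t,\cdot)=H(1,\cdot)$ for $t>1$; the weights vanish on the added indices.

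Let $N_*$ be the first power of two above $n^{3/(1-2d)}$, and let $\mathcal T=(-N_*,n]$. Since $\sum_{i\le-N_*}(a_i^k)^2\lesssim n^2N_*^{2d-1}\le1/n$ and the covariances of the shocks are summable, the indices $i\le-N_*$ contribute $\Op(1)$ to $\Delta_n$. We ignore them, and write
\[
\|x\|_*=\max_{k\le n}\Big|\sum_{i\in\mathcal T}a_i^kx_i\Big| .
\]
Divide $\mathcal T$ into \emph{roots}. The two central roots are $(0,n]$ and $(-n,0]$. The remote roots are $(-2N,-N]$ for $N=n,2n,\dots,N_*/2$. The letter $N$ always denotes the length of the root under discussion. There are $O(\log n)$ roots, and $\sum_{\rm roots}(n/N)^\epsilon\lesssim1$ for each fixed $\epsilon>0$.

Let $L_0$ be a power of two with $n^\delta\le L_0\le n^{1-\delta}$ for some fixed $\delta>0$. Cut each root into $n/L_0$ \emph{leaves} of length $L=L_0N/n$. For a leaf $b$, let $\alpha_b^k$ be the value of $a^k$ at its first point. For an interval $I$, let $\osc(I)$ be the distance in the maximum norm on $I$ from $a^k$ to the affine functions.

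\begin{lemma}\label{Lw}
Fix $k$ and a root, and enlarge the root by $N/2$ to the right.

(i) On the enlarged root, $|a_i^k|\lesssim(n/N)N^d$.

(ii) For disjoint intervals $I$ of length $\ell$ in the enlarged root, $\sum_I\osc(I)\le\LL(n/N)\ell^d$. If $\ell\le N/\log^8n$, then $\LL$ can be replaced by a constant.

(iii) Let $b(i)$ be the leaf containing $i$. Over the root, both $\sum_i(a_i^k-\alpha^k_{b(i)})^2$ and $L\max_i(a_i^k-\alpha^k_{b(i)})^2$ are at most $\LL L_0^{2d+1}$.
\end{lemma}

\begin{proposition}\label{P}
Let $m=\lceil\log^2n\rceil$. Let $z_i$, $i\in\mathcal T$, be centred functions of $(\varepsilon_{i-m},\dots,\varepsilon_i)$, where the $\varepsilon_i$ are independent. Suppose that $\E z_i^2\lesssim1$ and $|z_i|\lesssim\sqrt L/\log^6n$, and let $\sigma_i^2\asymp1$ be given. For each leaf $b$ put
\[
X_b=\sum_{i\in b}z_i,\qquad v_b=\sum_{b'}\E X_bX_{b'},\qquad\kappa_b=\sum_{b',b''}\E X_bX_{b'}X_{b''}.
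\]
Assume that, for some $0\le K\lesssim1$,
\begin{equation}\label{hyp}
D:=\sum_b\Big(\frac{v_b}{\sum_{i\in b}\sigma_i^2}-1\Big)^2\le\frac14,\qquad|\kappa_b|\le KL+\LL L^2N^{-1/2},
\end{equation}
where the second condition is not required for the first and last leaf. Then there is a coupling with independent $\eta_i\sim N(0,\sigma_i^2)$ such that, for all $x\ge1$,
\[
\pp\big(\|z-\eta\|_*>xK^{1+d}n^{d/2}+\LL L_0^{d+1/2}\big)\lesssim x^{-1/(1+d)}+\sqrt D+1/\log n .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{T1}}
Let $\tilde u_i=\E(u_i\mid\varepsilon_{i-m},\dots,\varepsilon_i)$. By (a2), $\|u_i-\tilde u_i\|_p$ is negligible, and hence so is $\E\|u-\tilde u\|_*$. On a root of length $N$ put
\[
\tau=N^{1/p}\log n,\qquad\mu_i=\E\{\tilde u_i1(|\tilde u_i|\le\tau)\},\qquad z_i=\tilde u_i1(|\tilde u_i|\le\tau)-\mu_i .
\]
The probability that $\tilde u\ne z+\mu$ is $O(\log^{1-p}n)$. Also $|\mu_i|\lesssim\tau^{1-p}$, so $|\mu|^2\lesssim\sum_{\rm roots}N^{2/p-1}\to0$.

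Take $L_0\asymp n^{2/p}\log^{14}n$ and $\sigma_i^2=\sigma_H^2(t_i)$. Then $\tau\lesssim\sqrt L/\log^6n$. We check \eqref{hyp}.

We have $\|z_i-\tilde u_i\|_r\lesssim\tau^{1-p/r}$ for $1\le r\le p$. H\"older's inequality with $r=p/(p-1)$, together with (a1) and (a2), gives
\[
\sum_j\E z_iz_j=\sigma_H^2(t_i)+O(m\tau^{2-p}+m^2/n)
\]
unless $i$ is within distance $m$ of an end of $\mathcal T$. The exceptional indices contribute $O(m^2)$ to $v_b$ in two leaves. Therefore
\[
D\le\LL\big\{(n/L_0)(n^{(4-2p)/p}+n^{-2})+L_0^{-2}\big\}\to0 .
\]

In $\sum_{j,k}\E z_iz_jz_k$, only indices within distance $2m$ of $i$ contribute. If $p>4$, the same argument with $r=p/(p-2)$ shows that this sum is $\kappa(t_i)+O(m^2\tau^{3-p}+m^3/n)$ outside the first and last leaf. If $p\le4$, the sum is $O(m^2\tau^{(3-p)_+})$. In both cases \eqref{hyp} follows from $LN^{-1/2}\gtrsim\tau^{2-p/2}$ and $LN^{-1/2}\ge1/n$.

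Proposition \ref{P} now couples $z$ with $\eta$ at the asserted rate. Since $|\mu|\to0$, the laws of $\eta+\mu$ and $\eta$ are at total variation distance $o(1)$. A maximal coupling of these two laws completes the proof. \hfill$\Box$

\subsection{Proof of Lemma \ref{Lw}}
Write $a=a^k$. On an enlarged remote root, Assumption \ref{A1} gives $|\nabla^ra_i|\lesssim nN^{d-1-r}$ for $r=0,1,2$. This proves (i). It also gives $\sum_I\osc(I)\lesssim(N/\ell)\ell^2nN^{d-3}\le(n/N)\ell^d$ and $|a_i-\alpha_{b(i)}|\lesssim L_0N^{d-1}$, which prove (ii) and (iii).

On an enlarged central root, (i) is immediate. A shift of the summation index gives
\[
a_{i+1}-a_i=\psi_{-i}(t_1)-\psi_{k-i}(t_k)+\sum_{j=1}^{k-1}\{\psi_{j-i}(t_{j+1})-\psi_{j-i}(t_j)\}.
\]
The last sum has the same form as $a_i$, so the identity can be applied to it once more. We obtain
\[
|\nabla^ra_i|\lesssim\min\{1+|i|,\ 1+|k-i|,\ n/\log^2n\}^{d-r},\qquad r=1,2 .
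\]
Use $r=1$ on the $O(1)$ intervals within distance $\ell$ of $\{0,k\}$, and $r=2$ on the others. This gives $\sum_I\osc(I)\lesssim\ell^d+\ell n^{d-1}\log^4n$, which proves (ii). The case $r=1$ also gives
\[
|a_i-\alpha_{b(i)}|\le\LL L^d\{1+\operatorname{dist}(i,\{0,k\})/L\}^{d-1}.
\]
Since $2(d-1)<-1$, (iii) follows. \hfill$\Box$

\subsection{Two coupling lemmas}
In this subsection $X=Y+\Theta$ is a finite-dimensional vector. Here $Y$ is bounded, and $\Theta\sim N(0,\Omega)$ is independent of $Y$, with $\Omega$ diagonal. For a subspace $V$, a \emph{$V$-test function} is a smooth function, bounded together with its derivatives, that depends on $x$ only through $(a\cdot x)_{a\in V}$. Given numbers $v_b>0$, we call a random vector $R$ a \emph{remainder for $V$} if, for all $V$-test functions $f$ and all $b$,
\begin{equation}\label{stein}
\E\{X_bf(X)-v_b\partial_bf(X)\}=\E\{R_bf(X)\}.
\end{equation}
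Let $\Sigma=\operatorname{diag}(v_b)$. Orthogonality and lengths of weight vectors refer to the inner product $a^\top\Sigma a'$. The \emph{coordinates} of $x$ in a subspace are the numbers $w\cdot x$, where $w$ runs through a fixed orthonormal basis of that subspace.

\begin{lemma}\label{LF}
Let $V_0\supset\dots\supset V_J\supset V_{J+1}=\{0\}$, with $\Omega$ positive definite on $V_0$. Let $W_j$ be the orthogonal complement of $V_{j+1}$ in $V_j$, and let $R^j$ be a square integrable remainder for $V_j$. Then there are $Z\sim N(0,\Sigma)$ and filtrations $(\mathcal H_{j,t})_{0\le t\le1}$ such that
\begin{equation}\label{drift}
w\cdot(X-Z)=\int_0^1\E(w\cdot R^j\mid\mathcal H_{j,t})\,dt,\qquad w\in W_j .
\end{equation}
Moreover, let $Z'$ be obtained by adding $\int_0^1U_t^j\,dt$ to the coordinates of $Z$ in $W_j$, for each $j$, where $U^j$ is progressive for $(\mathcal H_{j,t})$. Then
\begin{equation}\label{entropy}
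\KL(Z'\,|\,Z)\le\frac12\sum_j\int_0^1\E|U_t^j|^2dt .
\end{equation}
\end{lemma}

\begin{proof}
Proceed from $j=J$ down to $j=0$. Let $T'$ and $T$ be the coordinates of $X$ in $V_{j+1}$ and $W_j$. Their joint density is a compactly supported mixture of translates of a nondegenerate Gaussian density. Let $h(\cdot\mid T')$ be the conditional density of $T$ relative to the standard Gaussian law.

Multiply \eqref{stein} by $w_b$, for a basis vector $w$ of $W_j$, and sum over $b$. The operator $\sum_bw_bv_b\partial_b$ is differentiation in the corresponding coordinate of $T$. Integration by parts therefore shows that $\nabla\log h(T\mid T')$ is the conditional expectation, given $(T',T)$, of the coordinates of $R^j$ in $W_j$.

Let $\xi_t$ be the sum of $tT$ and an independent Brownian bridge. Let $\mathcal H_{j,t}$ be generated by $T'$, the paths built at the higher levels, and $(\xi_s)_{s\le t}$. The higher paths are functions of $T'$ and of independent bridges. So, given $\mathcal H_{j,0}$, the path $\xi$ has density $h(\xi_1\mid T')$ relative to Wiener measure. By Girsanov's theorem,
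\[
B_t=\xi_t-\int_0^t\E\{\nabla\log h(T\mid T')\mid\mathcal H_{j,s}\}\,ds
\]
is a Brownian motion for this filtration; the integrand is F\"ollmer's drift (Lehec, 2013, Section 2). Take $B_1$ as the coordinates of $Z$ in $W_j$. They are standard normal and independent of those already built. On the orthogonal complement of $V_0$, use independent standard normal coordinates. This proves \eqref{drift}.

Proposition 1 of Lehec (2013) states that, for a Brownian motion $B$ and an adapted $U$, the law of $B+\int_0^\cdot U_t\,dt$ has entropy at most $\frac12\E\int|U_t|^2dt$ relative to Wiener measure. Apply it conditionally on $\mathcal H_{j,0}$. Convexity and the chain rule for entropy give \eqref{entropy}.
\end{proof}

For $\Omega$ positive definite on $V$, put $\|h\|_V=\sup\{a\cdot h:a\in V,\ a^\top\Omega a\le1\}$.

\begin{lemma}\label{LS}
Let $Y$ be centred and $1$-dependent, in the sense that groups of coordinates at distance at least $2$ are independent. Put $v_b=\Omega_{bb}+\sum_j\E Y_bY_j$ and $\kappa_b=\sum_{j,k}\E Y_bY_jY_k$. Fix $b$, and suppose that for $|j-b|\le3$,
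\[
|Y_j|\le y,\qquad\|\mathbf 1_j\|_V\le c,\qquad\|\mathbf 1_j-\mathbf 1_b\|_V\le c' .
\]
Then \eqref{stein} holds with $R_b=\kappa_bQ_b+\tilde R_b$. For all $q\ge2$ we have $\|Q_b\|_q\lesssim qc^2$, and if $qy^2c^2\lesssim1$, then
\[
\|\tilde R_b\|_q\lesssim q^{3/2}(y^2c'+y^3cc'+y^4c^3).
\]
If $Y_j=0$ for all $j\ne b$, the terms containing $c'$ can be omitted.
\end{lemma}

\begin{proof}
Gaussian integration by parts gives $\E\Theta_bf(X)=\Omega_{bb}\E\partial_bf(X)$. It remains to expand $\E Y_bf(X)$. Let $X^r$ be $X$ with the terms $Y_j$, $|j-b|\le r$, removed. Then $X^r$ is independent of $(Y_j)_{|j-b|<r}$.

Write $\approx$ for equality up to a bounded number of terms $\E\{U\partial_{ijk}f(X-h)\}$ of the following kind. The pair $(U,h)$ is independent of $\Theta$, $|U|\lesssim y^4$, and $\max_l|h_l|\le y$. The indices $i,j,k$ and the support of $h$ lie within distance $3$ of $b$. Taylor remainders have this form, with the help of an auxiliary random interpolation parameter.

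Let $U$ be a function of $(Y_j)_{|j-b|\le2}$ with $|U|\lesssim y^3$. For $r=1,2$,
\begin{equation}\label{dec}
\E\{U\partial_{jk}f(X^r)\}\approx\E\{U\partial_{jk}f(X^3)\}=\E U\,\E\partial_{jk}f(X^3)\approx\E U\,\E\partial_{jk}f(X).
\end{equation}
Put $\gamma_j=\E Y_bY_j$, and let $j$ and $j'$ range over $\{b-1,b,b+1\}$. Since $\E Y_bf(X^1)=0$, Taylor's formula gives
\begin{align*}
\E Y_bf(X)&\approx\sum_j\E Y_bY_j\partial_jf(X^1)+\frac12\sum_{j,j'}\E Y_bY_jY_{j'}\partial_{jj'}f(X^1),\\
\E Y_bY_j\partial_jf(X^1)&\approx\gamma_j\E\partial_jf(X^2)+\sum_{|k-b|=2}\E Y_bY_jY_k\partial_{jk}f(X^2),\\
\gamma_j\E\partial_jf(X^2)&\approx\gamma_j\E\partial_jf(X)-\sum_{|k-b|\le2}\gamma_j\E Y_k\partial_{jk}f(X^2).
\end{align*}
By \eqref{dec}, the last sum is $\approx0$. Applying \eqref{dec} to the other second derivatives, we get
\begin{equation}\label{exp}
\E Y_bf(X)\approx\sum_j\gamma_j\E\partial_jf(X)+\sum_{j,k}t_{jk}\E\partial_{jk}f(X).
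\end{equation}
Here $t_{jk}=\frac12\E Y_bY_jY_k$ for $|k-b|\le1$, $t_{jk}=\E Y_bY_jY_k$ for $|k-b|=2$, and $t_{jk}=0$ otherwise. By $1$-dependence, $\sum_{j,k}t_{jk}=\kappa_b/2$.

We now remove the derivatives. Let $\pi h\in V$ satisfy $a\cdot h=a^\top\Omega\pi h$ for all $a\in V$, and put $g(h)=\pi h\cdot\Theta$. This variable is linear in $h$ and has law $N(0,\|h\|_V^2)$. For a $V$-test function, $f(x+h)=f(x+\Omega\pi h)$. The Cameron--Martin formula therefore gives
\[
\E f(x+\Theta+h)=\E\{f(x+\Theta)\mathcal E(h)\},\qquad\mathcal E(h)=\exp\{g(h)-\|h\|_V^2/2\}.
\]
Condition on $Y$ and the auxiliary parameters, and differentiate in $h$. Each derivative of $f$ in \eqref{exp} and in the omitted terms becomes $f(X)$ times a derivative of $\mathcal E$. If $q\|h\|_V^2\lesssim1$, Gaussian moment bounds give
\[
\|\partial_{h_1}\cdots\partial_{h_r}\mathcal E(h)\|_q\lesssim q^{r/2}\prod_{i\le r}\|h_i\|_V,\qquad r\le3 .
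\]
So the omitted terms contribute $O(q^{3/2}y^4c^3)$. Replacing $\partial_j$ by $\partial_b$ and $\partial_{jk}$ by $\partial_{bb}$ in \eqref{exp} contributes $O(q^{1/2}y^2c'+qy^3cc')$. This replacement is unnecessary if only $Y_b$ is nonzero. Finally, take $Q_b=\{g(\mathbf 1_b)^2-\|\mathbf 1_b\|_V^2\}/2$.
\end{proof}

\subsection{Proof of Proposition \ref{P}}
Let $\lambda=\log^2n$, and let $\Lambda\asymp\log^5n$ be a power of two. For vectors indexed by leaves, put $\|x\|_*=\max_k|\alpha^k\cdot x|$. Lemma \ref{Lw}(iii) and Bernstein's inequality show that
\[
\max_k|a^k\cdot z-\alpha^k\cdot X|\le\LL L_0^{d+1/2}
\]
outside an event of negligible probability. The same holds for $\eta$ and its leaf sums. It is therefore enough to couple the leaf sums, and then to sample $\eta$ conditionally on them. Note that $v_b\asymp L$ by \eqref{hyp}.

We shall use three elementary facts.

First, if $n$ variables have $L^{\log n}$ norm at most $A$, then their maximum is at most $e^2A$ outside an event of probability $1/n$. So it suffices to estimate this norm for each fixed $k$. We write $\alpha=\alpha^k$.

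Second, with $\ell$ ranging over powers of two,
\begin{equation}\label{sum}
\sum_{\rm roots}\ \sum_{\ell\ge L}L\ell^{-1/2}\,\frac nN\,\ell^d\lesssim L_0^{d+1/2}\sum_{\rm roots}\Big(\frac nN\Big)^{1/2-d}\lesssim L_0^{d+1/2}.
\end{equation}

Third, let an interval $I$ consist of at least $\Lambda$ leaves of comparable lengths $L$. Give the leaves weights $\omega_b\asymp L$, except that one weight may be zero. Call a vector \emph{affine} on $I$ if its value at a leaf is an affine function of the first point of that leaf. Every such vector satisfies
\begin{equation}\label{aff}
\max_{b\subset I}a_b^2\lesssim|I|^{-1}\sum_{b\subset I}\omega_ba_b^2 .
\end{equation}
In particular, the weighted least squares affine fit on $I$ is a bounded operator in the maximum norm.

\medskip\noindent\textbf{Step 1: a conditionally symmetric component.}
Cut $\mathcal T$ into blocks of length $\Lambda$, and let $x_s$ be the sum of the $z_i$ over block $s$. The \emph{separators} are the last $m$ innovations of each block, together with the $m$ innovations preceding $\mathcal T$. Given the separators, the $x_s$ are independent. Obtain $x_s'$ by resampling the other innovations of block $s$, and put
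\[
\bar x_s=(x_s+x_s')/2,\qquad\beta_s=|x_s-x_s'|/2 .
\]
Let $\mathcal G$ be generated by the separators and all pairs $(\bar x_s,\beta_s)$. By exchangeability, $x_s=\bar x_s\pm\beta_s$, with signs that are independent and fair given $\mathcal G$. Summing over a leaf gives
\[
X_b=\bar X_b+\rho_b,\qquad\bar X_b=\sum_{s\subset b}\bar x_s,\qquad\Var(\rho_b\mid\mathcal G)=\omega_b:=\sum_{s\subset b}\beta_s^2 .
\]

All but $2m$ terms of $x_s$ are independent of the separators. Hence the conditional mean of $X_b$ given the separators has variance $O(m^2L/\Lambda)=o(L)$. Also $\Var X_b=v_b+O(m^2)$. Since $2\E\omega_b$ is the difference of these two variances, $\E\omega_b\asymp L$.

The pairs $(\bar x_s,\beta_s)$ are $1$-dependent and are bounded by $C\sqrt L/\log n$. Moreover, $\sum_{s\subset b}\E\bar x_s^2\lesssim mL$. The inequalities of Bernstein and Hoeffding give a constant $c_0>0$ such that, outside an event of negligible probability, every leaf satisfies
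\begin{equation}\label{good}
c_0L\le\omega_b\lesssim L,\qquad|\bar X_b|\le\lambda\sqrt L,\qquad|\rho_b|\le\lambda\sqrt L .
\end{equation}

\medskip\noindent\textbf{Step 2: making this component Gaussian.}
Condition on $\mathcal G$, and assume the bounds on $\omega_b$ in \eqref{good}. Set $\rho_b$ to zero when $|\rho_b|>\lambda\sqrt L$. This preserves symmetry and changes the variance negligibly. Append leaves of length $L_0$ covering $(n,2n]$, carrying independent $N(0,L_0)$ variables. The weights $\alpha$ vanish on these leaves.

We replace the $\rho_b$ by Gaussian variables with the same variances, one at a time, \emph{from the last leaf to the first}. When leaf $b$ is treated, all later coordinates are independent Gaussians. They serve as the vector $\Theta$.

Let $I_j$ be the interval of length $2^j\Lambda L$ that begins with $b$, for $0\le j\le J$, where $|I_J|=N/2$. It is a union of leaves of length $L$ or $L/2$. Only the coordinates in $I_J$ are changed. Let $V_j$ be the space of vectors on $I_J$ that are affine on $I_j$.

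Apply Lemma \ref{LS} with $Y=\rho_b\mathbf 1_b$, $y=\lambda\sqrt L$ and $q=\log n$. By \eqref{aff} we may take $c\asymp|I_j|^{-1/2}$, so that $qy^2c^2\lesssim1$. Symmetry gives $\kappa_b=0$. Hence there is a remainder for $V_j$ that is supported at $b$ and satisfies $\|R_b^j\|_q\le\LL L^2|I_j|^{-3/2}$.

Let $P_j$ be the orthogonal projection onto $V_j$. It replaces $\alpha$ on $I_j$ by its affine fit. Thus
\[
|(P_j\alpha-P_{j+1}\alpha)_b|\lesssim\osc(I_{j+1}),\qquad|(P_J\alpha)_b|\lesssim(n/N)N^d .
\]
The vector $\alpha-P_0\alpha$ is supported on $I_0$ and bounded by $C\osc(I_0)$. By the triangle inequality, its contribution is at most $\LL\sqrt L\osc(I_0)$ in $L^q$. By \eqref{drift} and Jensen's inequality, the replacement at $b$ therefore changes the weighted sum by at most
\[
\LL L^2\Big\{\sum_{j=0}^J|I_j|^{-3/2}\osc(I_j)+N^{-3/2}\frac nNN^d\Big\}
\]
in $L^q$. As $b$ runs through a root, the intervals $I_j$ of a given length $\ell$ form $\ell/L$ families of disjoint intervals. By Lemma \ref{Lw}(ii) and \eqref{sum}, the total change is at most $\LL L_0^{d+1/2}$.

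After a negligible rescaling, we have coupled $X$ with $\tilde X_b=\bar X_b+\sqrt{\omega_b}\,\zeta_b$, where the $\zeta_b$ are i.i.d.\ $N(0,1)$ and independent of $\mathcal G$. The error in $\|\cdot\|_*$ is at most $\LL L_0^{d+1/2}$ with probability $1-O(1/n)$. The vectors $X$ and $\tilde X$ have the same joint moments up to order three, because this is true conditionally on $\mathcal G$.

Outside an event of negligible probability, we can write
\[
\tilde X_b=\big\{\bar X_b+(\omega_b-c_0L)_+^{1/2}\zeta_b'\big\}+\Theta_b,\qquad\Theta_b=\sqrt{c_0L}\,\zeta_b'',
\]
where $\zeta'$ and $\zeta''$ are independent standard Gaussian vectors, independent of $\mathcal G$. Let $Y_b$ be the term in braces, truncated at $2\lambda\sqrt L$ and then centred. Then $Y$ is $1$-dependent and independent of $\Theta$. By \eqref{good}, these modifications have a negligible effect on the coupling and on the moments up to order three. From now on $X$ denotes $Y+\Theta$, and $v_b,\kappa_b$ are computed from it.

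\medskip\noindent\textbf{Step 3: the multiscale drift.}
Cut each root into \emph{nodes of level $j$}, each consisting of $2^j\Lambda$ leaves, for $0\le j\le J$. The nodes of level $J$ are the roots. Let $V_j$ now be the space of vectors that are affine on every node of level $j$.

Since $\Sigma$ is diagonal, each $W_j$ is an orthogonal sum of two-dimensional spaces, which we call \emph{details}. For $j<J$ there is one detail for each node $I$ of level $j+1$. Its elements are affine on both halves of $I$ and orthogonal to the affine vectors on $I$. For $j=J$, the details are the spaces of affine vectors on the roots. We label a detail by its support $I$ and write $\ell=|I|$.

By \eqref{aff}, a unit vector in a detail is bounded by $C\ell^{-1/2}$. The component of $\alpha$ in a detail has length $O(\sqrt\ell\osc(I))$ if $j<J$, and $O(\sqrt N(n/N)N^d)$ if $j=J$.

Apply Lemma \ref{LS} to $V_j$ and a leaf $b\subset I$, with $y\asymp\lambda\sqrt L$ and $c\asymp\ell^{-1/2}$. We may take $c'\lesssim cL/\ell$, except at the $O(1)$ leaves near the ends of the level-$j$ nodes, where $c'\le2c$. Thus the sum of $c'$ over $b\subset I$ is $O(\ell^{-1/2})$.

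Let $\kappa_b'$ be the point of $[-KL,KL]$ closest to $\kappa_b$, and split the remainder as $R_b'=\kappa_b'Q_b$ and $R_b''=R_b-R_b'$. Use \eqref{hyp}, and the bound $|\kappa_b|\lesssim y^3$ at the first and last leaf. This gives
\[
\sum_{b\subset I}\|R_b'\|_q\lesssim qK\quad(q\ge2),\qquad\sum_{b\subset I}\|R_b''\|_{\log n}\le\LL L\ell^{-1/2}.
\]
Let $Z$ be given by Lemma \ref{LF}. In each detail, the coordinates of $X-Z$ equal $\int_0^1(U'_{I,t}+U''_{I,t})\,dt$, where the two drifts are the conditional expectations arising from $R'$ and $R''$. They satisfy
\begin{equation}\label{U}
\|U'_{I,t}\|_q\lesssim qK\ell^{-1/2},\qquad\|U''_{I,t}\|_{\log n}\le\LL L/\ell .
\end{equation}

Obtain $Z^0$ from $Z$ by adding $\int_0^1U'_{I,t}\,dt$ in every detail. A detail with $j<J$ contributes at most $\LL L\ell^{-1/2}\osc(I)$ to the $L^{\log n}$ norm of $\alpha\cdot(X-Z^0)$. For $j=J$ the same holds with $(n/N)N^d$ in place of $\osc(I)$. The part of $\alpha$ orthogonal to $V_0$ contributes at most $\LL\sqrt L\osc(I)$ on each node $I$ of level $0$. By Lemma \ref{Lw}(ii) and \eqref{sum},
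\begin{equation}\label{Z0}
\pp\big(\|X-Z^0\|_*>\LL L_0^{d+1/2}\big)\le1/n .
\end{equation}
If $K=0$, then $Z^0=Z$, and only the last paragraph of Step 5 is needed. Assume now that $K>0$.

\medskip\noindent\textbf{Step 4: dividing the skewness between transport and entropy.}
For $M=1,2,4,\dots,M_*$, where $M_*\asymp\log n$, define
\[
\ell_N=MK\sqrt n\,(N/n)^{2/3},\qquad\vartheta_I=K\ell^{-1/2}(\ell_N/\ell)^{d/2}\,1(\ell\le\ell_N).
\]
Obtain $Z^M$ from $Z$ by adding $\int_0^1U'_{I,t}1(|U'_{I,t}|>\vartheta_I)\,dt$ in every detail.

For $\ell\le\ell_N$, use \eqref{U} with the fixed exponent $q=2+6/d$ to get
\[
\E|U'_{I,t}|^21(|U'_{I,t}|>\vartheta_I)\le\vartheta_I^{2-q}\E|U'_{I,t}|^q\lesssim K^2\ell^{-1}(\ell/\ell_N)^3 .
\]
For $\ell>\ell_N$, use $q=2$. A root contains at most $2N/\ell$ details of length $\ell$. So \eqref{entropy} gives
\begin{equation}\label{KLM}
\KL(Z^M\,|\,Z)\lesssim\sum_{\rm roots}\sum_\ell\frac{K^2N}{\ell^2}\min\Big\{1,\frac{\ell^3}{\ell_N^3}\Big\}\lesssim\sum_{\rm roots}\frac{K^2N}{\ell_N^2}\lesssim M^{-2}.
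\end{equation}

The coordinates of $Z^0-Z^M$ in a detail have norm at most $\vartheta_I$. Since $\ell_N\le N/\log^8n$, Lemma \ref{Lw}(ii) applies without logarithms. With $r_n=K^{1+d}n^{d/2}$, we obtain the deterministic bound
\begin{equation}\label{move}
\|Z^0-Z^M\|_*\lesssim\sum_{\rm roots}\sum_{\ell\le\ell_N}\frac nN\,\ell^dK\Big(\frac{\ell_N}\ell\Big)^{d/2}\lesssim K\sum_{\rm roots}\frac nN\,\ell_N^d\lesssim M^dr_n .
\end{equation}

\medskip\noindent\textbf{Step 5: one coupling for all $x$.}
By \eqref{KLM} and Pinsker's inequality, the laws of $Z^M$ and $Z^{2M}$ are at total variation distance $O(1/M)$. By \eqref{move}, their Kantorovich distance for the cost $\|x-x'\|_*$ is $O(M^dr_n)$.

By Kantorovich--Rubinstein duality, this distance depends only on the difference of the two measures (Villani, 2003, Theorem 1.14). So there is an optimal coupling that leaves their common part fixed. Under it, the two vectors differ with probability $O(1/M)$, and their expected distance is $O(M^dr_n)$.

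Join these couplings for $M=1,2,4,\dots,M_*/2$, starting from $Z^1$, and call the endpoint $\hat Z$. It has the law of $Z^{M_*}$. Given a power of two $M\ge1$, apply Markov's inequality to the steps below $M$ and a union bound to the others. This gives
\[
\pp(\|Z^1-\hat Z\|_*>xr_n)\lesssim M^d/x+1/M .
\]
Take $M\asymp x^{1/(1+d)}$. By \eqref{move} with $M=1$, it follows that $\pp(\|Z^0-\hat Z\|_*>xr_n)\lesssim x^{-1/(1+d)}$.

Finally, the law of $\hat Z$ (or of $Z$, if $K=0$) is within total variation distance $O(1/\log n)$ of $N(0,\Sigma)$. By Pinsker's inequality, $N(0,\Sigma)$ is within $O(\sqrt D+1/n)$ of the law of the leaf sums of $\eta$. A maximal coupling, Step 2 and \eqref{Z0} complete the proof. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}
We truncate at a level lower by a small power of $n$, which absorbs the factor $\LL$. The few large shocks are then hidden in the Gaussian noise.

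Fix $\gamma>0$ so small that
\[
(1/p-\gamma)\min\{2p-2,\ p+4\}>1,\qquad2/p+2p\gamma<1 .
\]
On a root of length $N$ put $\tau_N=N^{1/p-\gamma}$ and $\pi_N=\pp(|u_0|>\tau_N)\lesssim\tau_N^{-p}$. Let $\mathcal J=\{i\in\mathcal T:|u_i|>\tau_N\}$, and define
\[
\mu_i=\E(u_i\mid|u_i|\le\tau_N),\qquad z_i=(u_i-\mu_i)1(i\notin\mathcal J),\qquad\xi_i=(u_i-\mu_i)1(i\in\mathcal J).
\]
Then $u=z+\mu+\xi$, and $|\mu|^2\lesssim\sum_{\rm roots}N\tau_N^{2-2p}\to0$.

\medskip\noindent\textbf{Step 1: the small shocks.}
Given $(\mathcal J,\xi)$, the $z_i$ are independent and centred, and their law depends only on $\mathcal J$. Take $L_0\asymp\tau_n^2\log^{12}n$ and $\sigma_i=1$. We have $|v_b/L-1|\lesssim\tau_N^{2-p}+\#(\mathcal J\cap b)/L$. Hence
\[
\E D\le\LL\,n\,(\tau_n^{2-2p}+\tau_n^{-p-4})\to0 .
\]
The conditional third moment of $z_i$ is at most $K+O(\tau_N^{3-p})$ in absolute value. Since $\tau_N^{p-1}\ge N^{1/2}$, we have $\tau_N^{3-p}\lesssim LN^{-1/2}$.

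Apply Proposition \ref{P} conditionally on $(\mathcal J,\xi)$. On the event $D>1/4$, draw $\eta$ independently instead. In either case the conditional law of $\eta$ is standard Gaussian, so $\eta$ is independent of $(\mathcal J,\xi)$. Moreover,
\[
\|z-\eta\|_*=\Op\big(K^{1+d}n^{d/2}+\LL n^{(1+2d)(1/p-\gamma)}\big).
\]

\medskip\noindent\textbf{Step 2: the large shocks.}
For $\delta_n>0$, summation of a geometric series gives
\[
\sum_{\rm roots}N\,\pp(|u_0|>\delta_nN^{1/p})\lesssim\delta_n^{-p}\,\E|u_0|^p1(|u_0|>\delta_nn^{1/p}).
\]
Choose $\delta_n\to0$, with $\delta_n\ge1/\log n$, so slowly that the right side tends to zero.

Cut each root into cells of length $h_N\asymp N^{2/p}/\log n$, a power of two. Obtain $\xi'$ by setting $\xi$ to zero on every cell that contains two points of $\mathcal J$, or a point of $\mathcal J$ with $|u_i|>\delta_nN^{1/p}$. Since
\begin{equation}\label{sparse}
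\sum_{\rm roots}Nh_N\pi_N^2\lesssim n^{2/p+2p\gamma-1},
\end{equation}
we have $\pp(\xi'\ne\xi)\to0$.

Let $\Pi$ be the Euclidean projection onto the vectors that are affine on each cell. Then $a^k\cdot(\xi'-\Pi\xi')=(a^k-\Pi a^k)\cdot\xi'$. On a cell $I$ we have $|a_i^k-(\Pi a^k)_i|\lesssim\osc(I)$, and $\xi'$ has at most one nonzero entry. By Lemma \ref{Lw}(ii), and since $(1+2d)/p<1$,
\[
\|\xi'-\Pi\xi'\|_*\lesssim\delta_n\sum_{\rm roots}N^{1/p}\,\frac nN\,h_N^d\lesssim\delta_nn^{(1+2d)/p}(\log n)^{-d}.
\]

The restrictions of $\eta+\Pi\xi'$ to different cells are independent. On one cell, $\Pi\xi'$ is nonzero with probability at most $h_N\pi_N$, and
\[
|\Pi\xi'|^2\lesssim\delta_n^2N^{2/p}/h_N\lesssim\delta_n^2\log n .
\]
Let $\xi''$ be an independent copy of $\xi'$. On that cell, the $\chi^2$ divergence of $\eta+\Pi\xi'$ from the standard Gaussian law is
\[
\E\exp(\Pi\xi'\cdot\Pi\xi'')-1\le(h_N\pi_N)^2n^{C\delta_n^2}.
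\]
By \eqref{sparse}, the sum over all cells tends to zero. Since also $|\mu|\to0$, the vector $\eta+\Pi\xi'+\mu$ can be coupled to equal a standard Gaussian vector with probability tending to one. That vector has the required approximation property. \hfill$\Box$

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C1}}
For the fractional filter put $A_j=\sum_{l\le j}\psi_l$. Then $a_i^k=A_{k-i}-A_{-i}$, and $A_j=j^d/\Gamma(1+d)+O(j^{d-1})$ as $j\to\infty$. Put $S_0=0$.

\subsection{Proof of Theorem \ref{T3}(i)}
For integers $R,\ell\ge1$ and $R\ell\le x\le n-\ell$, let
\[
D_x(S)=S_{x+\ell}-S_x-R^{-1}(S_x-S_{x-R\ell})=\sum_iw(x-i)u_i ,
\]
where $w(j)=A_{j+\ell}-A_j-R^{-1}(A_j-A_{j-R\ell})$. This combination annihilates affine sequences. Hence, for fixed $R$,
\[
|w(j)|\lesssim\ell^d(1+|j|/\ell)^{d-2}.
\]
Put $\varphi_1(y)=(y+1)_+^d-y_+^d\ge0$. As $\ell\to\infty$, the function $\Gamma(1+d)\ell^{-d}w(\lfloor\ell y\rfloor)$ converges to
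\[
\varphi(y)=\varphi_1(y)-R^{d-1}\varphi_1(y/R-1).
\]
The second term has $L^3$ norm $O(R^{d-2/3})$. Fix $R$ so large that $\int\varphi^3>0$. By dominated convergence, $s^2:=\sum_jw(j)^2\asymp\ell^{2d+1}$ and $\sum_jw(j)^3\asymp\sum_j|w(j)|^3\asymp\ell^{3d+1}$. Expanding the characteristic function of $u_0$ to third order gives
\[
\log\E e^{\mathrm iD_x(S)/s}=-\frac12-\frac{\mathrm i\,\E u_0^3}{6s^3}\sum_jw(j)^3+o(\ell^{-1/2}).
\]
Assume without loss of generality that $\E u_0^3<0$. Then $\E\sin(D_x(S)/s)\ge c_1\ell^{-1/2}$ for some $c_1>0$ and all large $\ell$.

Let $T(S)$ be the average of $\sin(D_x(S)/s)$ over the $B$ multiples $x$ of $\ell$ in $[R\ell,n-\ell]$. The functional $T$ is odd, and
\begin{equation}\label{lip}
|T(S)-T(\tilde G)|\le4\tilde\Delta_n/s .
\end{equation}
Since $\tilde G$ is centred Gaussian, $T(\tilde G)$ has a symmetric law. Taking $\ell=\lfloor n/(R+1)\rfloor$ and expectations in \eqref{lip} gives $\E\tilde\Delta_n\ge cn^d$.

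Now take $\ell=\lfloor\epsilon\sqrt n\rfloor$, so that $B\asymp n/\ell$. The Efron--Stein inequality gives
\[
\Var T(S)\le\frac1{B^2s^2}\sum_i\Big(\sum_x|w(x-i)|\Big)^2\lesssim\frac{\ell^d\cdot B\ell^{d+1}}{B^2s^2}\lesssim\frac\ell n .
\]
By Chebyshev's inequality, $T(S)\ge c_1\ell^{-1/2}/2$ with probability at least $1-C\epsilon^2$. Also $T(\tilde G)\le0$ with probability at least $1/2$. When both events occur, \eqref{lip} gives $\tilde\Delta_n\gtrsim\ell^d$. Choose $\epsilon$ with $C\epsilon^2\le1/6$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T3}(ii)}
We may enlarge $\epsilon_n$ so that $\epsilon_n\ge1/\log n$. Put $J_n=\epsilon_n^{1/4}n^{1/p}$. Choose $n_k$ increasing so fast that $\sum_kk\epsilon_{n_k}^{p/4}$ and $\sum_kkJ_{n_k}^2/n_k$ are small. Give $\pm2J_{n_k}$ total mass $k/n_k$, symmetrically. Put the remaining mass on two symmetric points chosen to make the variance $1$. Then $\E|u_0|^p<\infty$. Along $(n_k)$, the probability $\pi=\pp(|u_0|>J_n)$ satisfies $n\pi\to\infty$.

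Let $\ell=\lfloor c_2J_n^2/\log n\rfloor=o(n)$, with a small constant $c_2$, and let $n_0=\lceil\min\{n/2,\sqrt{\log n}/\pi\}\rceil$. Write
\[
S_{i+\ell}-S_{i-1}=A_\ell u_i+\zeta_i ,
\]
where $\zeta_i$ is independent of $u_i$ and $\E\zeta_i^2\lesssim\ell^{2d+1}$. Since $n_0\pi\to\infty$, with probability tending to one some $i\le n_0$ has $|u_i|>J_n$. The probability that some such $i$ also has $|\zeta_i|>A_\ell J_n/2$ is $O(n_0\pi\ell/J_n^2)=o(1)$.

On the other hand, with probability tending to one, all increments $|\tilde G_{i+\ell}-\tilde G_{i-1}|$ are at most $C\ell^{d+1/2}\sqrt{\log n}$. For small $c_2$ this is at most $A_\ell J_n/4$. Hence, with probability tending to one,
\[
\tilde\Delta_n\ge A_\ell J_n/8\gtrsim\epsilon_n^{(1+2d)/4}n^{(1+2d)/p}(\log n)^{-d}.
\]
Since $(1+2d)/4<1$, the assertion follows. \hfill$\Box$

\subsection{Proof of Corollary \ref{C1}}
Choose $W$ so that $\eta_i=\sigma_H\{W(i)-W(i-1)\}$. The function $h(x)=A_{\lfloor x\rfloor}-x_+^d/\Gamma(1+d)$ is square integrable, because $d<1/2$. We have
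\[
G_k-\sigma_HB_d(k)=\sigma_H\int\{h(k-s)-h(-s)\}\,dW(s).
\]
These Gaussian variables have bounded variances, so their maximum over $k\le n$ is $\Op(\sqrt{\log n})$. This is of smaller order than the rates in Theorems \ref{T1} and \ref{T2}. For the last assertion, note that $(1+2d)/p=d/2$ when $p=4+2/d$, and combine Theorem \ref{T2} with Theorem \ref{T3}(i). \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{Al} Alpert, B. K. (1993). A class of bases in $L^2$ for the sparse representation of integral operators. \emph{SIAM J. Math. Anal.} 24, 246--262.
\bibitem{AB} Arkashov, N. S. and Borisov, I. S. (2004). Gaussian approximation to the partial sum processes of moving averages. \emph{Siberian Math. J.} 45, 1000--1030.
\bibitem{BW} Bai, L. and Wu, W. (2021). Detecting long-range dependence for time-varying linear models. arXiv:2110.08089.
\bibitem{BKR} Barbour, A. D., Karo\'nski, M. and Ruci\'nski, A. (1989). A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory Ser. B} 47, 125--145.
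\bibitem{BLW} Berkes, I., Liu, W. and Wu, W. B. (2014). Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42, 794--817.
\bibitem{Bo} Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178, 827--860.
\bibitem{BKW} Bonnerjee, S., Karmakar, S. and Wu, W. B. (2024). Gaussian approximation for non-stationary time series with optimal rate and explicit construction. arXiv:2408.02913.
\bibitem{Ch} Chatterjee, S. (2012). A new approach to strong embeddings. \emph{Probab. Theory Related Fields} 152, 231--264.
\bibitem{Da} Davydov, Yu. A. (1970). The invariance principle for stationary processes. \emph{Theory Probab. Appl.} 15, 487--498.
\bibitem{EMZ} Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2494--2524.
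\bibitem{FK} Fang, X. and Koike, Y. (2022). Sharp high-dimensional central limit theorems for log-concave distributions. arXiv:2207.14536.
\bibitem{Fo} F\"ollmer, H. (1985). An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, 156--163. Springer.
\bibitem{In} Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 47--69.
\bibitem{KMT} Koml\'os, J., Major, P. and Tusn\'ady, G. (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF. I, II. \emph{Z. Wahrsch. Verw. Gebiete} 32, 111--131; 34, 33--58.
\bibitem{KS} Konstantopoulos, T. and Sakhanenko, A. (2004). Convergence and convergence rate to fractional Brownian motion for weighted random sums. \emph{Sib. \`Elektron. Mat. Izv.} 1, 47--63.
\bibitem{Le} Lehec, J. (2013). Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 885--899. arXiv:1006.3028.
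\bibitem{NPS} Nourdin, I., Peccati, G. and Swan, Y. (2014). Entropy and the fourth moment phenomenon. \emph{J. Funct. Anal.} 266, 3170--3207.
\bibitem{Sz} Szabados, T. (2001). Strong approximation of fractional Brownian motion by moving averages of simple random walks. \emph{Stochastic Process. Appl.} 92, 31--60.
\bibitem{Vi} Villani, C. (2003). \emph{Topics in Optimal Transportation}. American Mathematical Society.
\bibitem{WLG} Wang, Q., Lin, Y.-X. and Gulati, C. M. (2003). Strong approximation for long memory processes with applications. \emph{J. Theoret. Probab.} 16, 377--389.
\bibitem{WZ} Wu, W. and Zhou, Z. (2018). Simultaneous quantile inference for non-stationary long-memory time series. \emph{Bernoulli} 24, 2991--3012.
\bibitem{Wu} Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\bibitem{WS} Wu, W. B. and Shao, X. (2006). Invariance principles for fractionally integrated nonlinear processes. In \emph{Recent Developments in Nonparametric Inference and Probability}, 20--30. Institute of Mathematical Statistics.
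\end{thebibliography}
\end{document}
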